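\documentclass[12pt,centertags]{amsart}

\usepackage{enumerate}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bM}{\mathbf{M}}

\title[The Birman-Schwinger principle via Fubini's theorem]{The
Birman-Schwinger principle in finite von Neumann algebras via Fubini's
theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

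\begin{abstract}
We give a short proof of the Birman-Schwinger principle of Kostrykin,
Makarov, and Skripka for dissipative operators in a finite von Neumann
algebra: its two sides are the same double integral, evaluated in the
two possible orders. No operator logarithms, determinants, or complex
analysis are used. As an application, we show that the principle
persists when the perturbed operators are not invertible.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

The counting principle of M.~Sh.~Birman \cite{Birman} and J.~Schwinger
\cite{Schwinger} dates from 1961. For a strictly positive operator
$H_0$ and a compact operator $V\geq0$, it says that $H_0-V$ has as many
negative eigenvalues as $I-V^{1/2}H_0^{-1}V^{1/2}$. For self-adjoint
operators without a definite sign, it becomes an equality of indices of
pairs of spectral projections; see F.~Gesztesy and K.~A.~Makarov
\cite{GM} and A.~Pushnitski \cite{Push1}, \cite{Push2}.

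V.~Kostrykin, K.~A.~Makarov, and A.~Skripka \cite{KMS} carried the
principle over to dissipative operators in a finite von Neumann algebra
$\A$ with a normal tracial state $\tau$. In terms of their relative
index $\xi$ (see Definition \ref{xidef}), their main result
\cite[Theorem 3.3]{KMS} reads
\begin{equation}\label{BSP}
\xi(M,M-K^*N^{-1}K)=\xi(N,N-KM^{-1}K^*),
\end{equation}
where $K\in\A$ and the four arguments of $\xi$ are boundedly invertible
dissipative elements of $\A$. For further developments, including
semifinite algebras, see \cite{Skripka1}, \cite{Skripka2}.

The aim of this note is to simplify the proof of \eqref{BSP}. We give
each of $M$ and $N$ \emph{its own} spectral parameter, setting
\begin{equation}\label{G}
G(x,y)=\begin{pmatrix}G_{11}&G_{12}\\G_{21}&G_{22}\end{pmatrix}
=\begin{pmatrix}M+\ii xI&K^*\\K&N+\ii yI\end{pmatrix}^{-1},
\quad x,y\geq0,
\end{equation}
and consider the integral
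\begin{equation}\label{double}
\frac1\pi\int_0^\infty\!\!\int_0^\infty
\Im\tau[G_{12}G_{21}]\,dx\,dy.
\end{equation}
Integrating first in $y$ gives the left side of \eqref{BSP}, and
integrating first in $x$ gives the right side (Theorem \ref{main}).
Lemma \ref{res} and the proof of Theorem \ref{main} make up the whole
argument.

The same integral yields the companion results of \cite{KMS} on
operator matrices and on boundary values (Corollary \ref{block} and
Theorem \ref{limits}). It also shows that only $M$ and $N$ need to be
invertible in \eqref{BSP} (Theorem \ref{singular}), which goes beyond
\cite{KMS}.

The closest earlier argument is that of \cite{KMS}, from which we take
the operator matrix, its Schur complements, and the use of cyclicity of
$\tau$. There the two spectral parameters are equal. That proof
expresses $\xi$ through the operator logarithm, differentiates three
logarithms by the Dixmier-Fuglede-Kadison formula, finds a constant of
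integration from their asymptotics, and passes to boundary values. With
independent parameters, these steps are replaced by the derivative of
an inverse and Fubini's theorem.

Two other ingredients have known sources. Lemma \ref{res} is the
imaginary part of the integral representation of the logarithm used in
\cite{GMN} and \cite[Section 2]{KMS}; we derive it directly from the
definition of the $\Xi$-operator. Identity \eqref{key} is an instance
of the closedness of the form $\tau[T^{-1}dT]$, which underlies the
determinants of \cite{FK} and \cite{HS}; we check it in one line. For
Hermitian matrices, \eqref{BSP} follows from Haynsworth's inertia
formula \cite{Haynsworth}. The usual proof of that formula does not
apply here, since block elimination need not be a congruence when $M$
and $N$ are not self-adjoint.

In what follows, $\A$ acts on a Hilbert space $\Hh$. Normality of
$\tau$ is used as continuity on bounded sets in the weak operator
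topology. An operator $T$ is dissipative if $\Im T\geq0$, ``invertible''
means boundedly invertible, and $\D_\A$ denotes the set of invertible
dissipative elements of $\A$. We abbreviate
\[
T_y=T+\ii yI,\quad y\geq0.
\]
If $T\in\D_\A$, then $\Im(-T^{-1})=(T^{-1})^*(\Im T)T^{-1}\geq0$, so
$-K^*T^{-1}K$ is dissipative for every $K\in\A$.

\section{The $\Xi$-operator}\label{s2}

Let $T\in\A$ be dissipative. Its minimal self-adjoint dilation
\cite{NF} is a self-adjoint operator $L$ in a Hilbert space
$\K\supset\Hh$ satisfying
\begin{equation}\label{dil}
T_y^{-1}=P_\Hh(L+\ii yI)^{-1}\big|_\Hh,\quad y>0,
\end{equation}
where $P_\Hh$ projects orthogonally onto $\Hh$. In particular, one has
the familiar bound
\begin{equation}\label{bound}
\|T_y^{-1}\|\leq 1/y,\quad y>0.
\end{equation}
As in \cite{KMS}, the $\Xi$-operator is defined through the spectral
measure $E_L$ by
\[
\Xi(T)=P_\Hh\Big[E_L((-\infty,0))+\tfrac12E_L(\{0\})\Big]\Big|_\Hh
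=\tfrac12P_\Hh(I-\sgn L)\big|_\Hh,
\]
with the convention $\sgn0=0$.

\begin{lemma}\label{res}
Let $T\in\A$ be dissipative. Then $\Xi(T)\in\A$ and
\begin{equation}\label{resf}
\tau[\Xi(T)]=\frac12-\frac1\pi\int_0^\infty\Re\tau[T_y^{-1}]\,dy,
\end{equation}
the integral being understood as improper at both ends.
\end{lemma}

\begin{proof}
For $0<a<b$, the functions
\[
f_{a,b}(\lambda)=\int_a^b\Re\frac{1}{\lambda+\ii y}\,dy
=\arctan\frac\lambda a-\arctan\frac\lambda b,\quad\lambda\in\R,
\]
are bounded by $\pi/2$ and tend pointwise to $\frac\pi2\sgn\lambda$ as
$a\downarrow0$, $b\to\infty$. By \eqref{dil} and the Spectral Theorem,
\[
\int_a^b\Re(T_y^{-1})\,dy=P_\Hh f_{a,b}(L)\big|_\Hh
\longrightarrow\frac\pi2I-\pi\,\Xi(T)
\]
boundedly and strongly. The left side lies in $\A$, hence so does
$\Xi(T)$. Applying $\tau$ gives \eqref{resf}.
\end{proof}

\section{The Birman-Schwinger Principle}\label{s3}

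\begin{defn}[\cite{KMS}]\label{xidef}
The relative index of two dissipative operators $S,T\in\A$ is
$\xi(S,T)=\tau[\Xi(T)]-\tau[\Xi(S)]$.
\end{defn}

By Lemma \ref{res},
\begin{equation}\label{xi}
\pi\,\xi(S,T)=\int_0^\infty\Re\tau\big[S_y^{-1}-T_y^{-1}\big]\,dy.
\end{equation}

\begin{thm}\label{main}
Let $M,N\in\D_\A$ and $K\in\A$, and assume that
\[
M'=M-K^*N^{-1}K\quad\text{and}\quad N'=N-KM^{-1}K^*
\]
are invertible. Then
\[
\xi(M,M')=\xi(N,N').
\]
The common value is the absolutely convergent integral \eqref{double}.
\end{thm}

To recognize the classical principle, take $M=H_0$ strictly positive,
$N=I$, and $K=V^{1/2}$. Then $\Xi(M)=\Xi(N)=0$, and the theorem says
that the negative spectral projections of $H_0-V$ and
$I-V^{1/2}H_0^{-1}V^{1/2}$ have the same trace.

\begin{proof}[Proof of Theorem \ref{main}]
For $x,y\geq0$ we have $M_x,N_y\in\D_\A$. By block elimination, the
matrix
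$\left(\begin{smallmatrix}M_x&K^*\\K&N_y\end{smallmatrix}\right)$ and
its Schur complements $M_x-K^*N_y^{-1}K$ and $N_y-KM_x^{-1}K^*$ are all
invertible as soon as one of the three is. In that case the inverse
\eqref{G} has the entries
\begin{equation}\label{schur}
\begin{aligned}
G_{11}&=(M_x-K^*N_y^{-1}K)^{-1},&
G_{12}&=-G_{11}K^*N_y^{-1}=-M_x^{-1}K^*G_{22},\\
G_{22}&=(N_y-KM_x^{-1}K^*)^{-1},&
G_{21}&=-N_y^{-1}KG_{11}=-G_{22}KM_x^{-1}.
\end{aligned}
\end{equation}
The first complement is $\ii xI$ plus a dissipative operator. By
\eqref{bound}, it is invertible for $x>0$, with $\|G_{11}\|\leq1/x$.
Likewise, the second is invertible for $y>0$, with $\|G_{22}\|\leq1/y$.
At the origin both are invertible by hypothesis. Thus $G$ exists, and
is smooth in norm, on the whole quadrant $Q=[0,\infty)^2$.

The rule $d(T^{-1})=-T^{-1}(dT)T^{-1}$, applied to \eqref{G}, gives
\[
\partial_yG_{11}=-\ii\,G_{12}G_{21},\qquad
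\partial_xG_{22}=-\ii\,G_{21}G_{12}.
\]
Since $\tau$ is a trace, the function $h=\Im\tau[G_{12}G_{21}]$
satisfies
\begin{equation}\label{key}
\partial_y\Re\tau[G_{11}]=h=\partial_x\Re\tau[G_{22}].
\end{equation}

This function is integrable over $Q$. Indeed, it is continuous on
$[0,1]^2$, and \eqref{schur} yields
\begin{equation}\label{major}
|h|\leq\|K\|^2x^{-2}\|N_y^{-1}\|^2,\qquad
|h|\leq\|K\|^2y^{-2}\|M_x^{-1}\|^2.
\end{equation}
As $\|N_y^{-1}\|^2$ is continuous on $[0,\infty)$ and at most $y^{-2}$,
the first majorant is integrable over the region $x\geq1$. Likewise,
the second is integrable over the region $y\geq1$.

Now $G_{11}(x,0)=(M'+\ii xI)^{-1}$, while $G_{11}(x,y)\to M_x^{-1}$ as
$y\to\infty$ because $N_y^{-1}\to0$. Hence, by \eqref{key} and
\eqref{xi},
\[
\int_0^\infty\!\!\int_0^\infty h\,dy\,dx
=\int_0^\infty\Re\tau\big[M_x^{-1}-(M'+\ii xI)^{-1}\big]\,dx
=\pi\,\xi(M,M').
\]
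In the same way, using $G_{22}$,
\[
\int_0^\infty\!\!\int_0^\infty h\,dx\,dy
=\int_0^\infty\Re\tau\big[N_y^{-1}-(N'+\ii yI)^{-1}\big]\,dy
=\pi\,\xi(N,N').
\]
The two are equal by Fubini's theorem.
\end{proof}

A third way of evaluating \eqref{double} gives the inertia formula
behind \cite[Corollary 3.5]{KMS}. Put
\[
\bM=\begin{pmatrix}M&K^*\\K&N\end{pmatrix},
\]
a dissipative element of the algebra of $2\times2$ matrices over $\A$,
and equip that algebra with the normal tracial state
$\tau^{(2)}[X]=\frac12\tau[X_{11}+X_{22}]$.

\begin{cor}\label{block}
Under the hypotheses of Theorem \ref{main},
\begin{equation}\label{blockf}
\xi(M,M')=\xi(N,N')=2\tau^{(2)}[\Xi(\bM)]-\tau[\Xi(M)]-\tau[\Xi(N)].
\end{equation}
\end{cor}

\begin{proof}
Cut $Q$ along the diagonal. Integrate first in $y$ where $y>x$, and
first in $x$ where $x>y$. By \eqref{key},
\[
\iint_Qh=\int_0^\infty
\Re\tau\big[M_t^{-1}-G_{11}(t,t)+N_t^{-1}-G_{22}(t,t)\big]\,dt.
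\]
Since $G(t,t)=\bM_t^{-1}$, it remains to apply Lemma \ref{res} to $M$,
$N$, and $\bM$.
\end{proof}

\section{The invertibility hypotheses revisited}\label{s4}

This section is not needed for Theorem \ref{main}. We first recover the
limiting forms of the principle, \cite[Theorem 3.7]{KMS}, in which $M$
or $N$ may be singular.

\begin{thm}\label{limits}
Let $K,M,N\in\A$, with $M$ and $N$ dissipative.
\begin{enumerate}[(i)]
\item The following limits exist and are equal:
\[
\lim_{\epsilon\downarrow0}
\xi(M_\epsilon,M_\epsilon-K^*N_\epsilon^{-1}K)
=\lim_{\epsilon\downarrow0}
\xi(N_\epsilon,N_\epsilon-KM_\epsilon^{-1}K^*).
\]
\item If $N$ is invertible, then
\[
\xi(M,M-K^*N^{-1}K)=\lim_{\epsilon\downarrow0}
\xi(N,N-KM_\epsilon^{-1}K^*).
\]
\item If $N$ is invertible and $N-KM_\epsilon^{-1}K^*$ converges in
norm to an invertible operator $T$ as $\epsilon\downarrow0$, then
$\xi(M,M-K^*N^{-1}K)=\xi(N,T)$.
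\end{enumerate}
\end{thm}

\begin{proof}
Adding $\ii\epsilon I$ to the operator in \eqref{resf} only moves the
lower limit of integration to $\epsilon$. Hence, for every dissipative
$S$,
\begin{equation}\label{shift}
\lim_{\epsilon\downarrow0}\tau[\Xi(S_\epsilon)]=\tau[\Xi(S)].
\end{equation}

(i) Write \eqref{blockf} for the pair $(M_\epsilon,N_\epsilon)$ and
apply \eqref{shift} to $\bM$, $M$, and $N$.

(ii) For the pair $(M_\epsilon,N)$, the Schur complement
$M'+\ii\epsilon I$ is invertible, and therefore so is the other one.
Theorem \ref{main} gives
\[
\xi(M_\epsilon,M'+\ii\epsilon I)=\xi(N,N-KM_\epsilon^{-1}K^*),
\]
and \eqref{shift} applies to the left side.

(iii) Since $T\in\D_\A$, there is $c>0$ with
$\|T_y^{-1}\|\leq c/(1+y)$ for all $y\geq0$. If $S\in\A$ is dissipative
and $\|S-T\|\leq1/(2c)$, the Neumann series gives
$\|S_y^{-1}\|\leq2c/(1+y)$. By \eqref{xi} and the resolvent identity,
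$\pi|\xi(S,T)|\leq2c^2\|S-T\|$. Take $S=N-KM_\epsilon^{-1}K^*$ and use
(ii).
\end{proof}

In the proof of Theorem \ref{main}, invertibility of $M'$ and $N'$
mattered only at the corner of $Q$. By removing a small square there,
we can dispense with it.

\begin{thm}\label{singular}
Equality \eqref{BSP} holds for all $M,N\in\D_\A$ and all $K\in\A$.
\end{thm}

\begin{proof}
Relations \eqref{schur}--\eqref{major} remain valid away from the
origin. In particular, $h$ is integrable over
$Q(\epsilon)=Q\setminus[0,\epsilon)^2$ for $\epsilon>0$. Integrating
first in $y$, we get
\begin{align*}
\iint_{Q(\epsilon)}h
={}&\int_\epsilon^\infty\Re\tau\big[M_x^{-1}-(M'+\ii xI)^{-1}\big]\,dx\\
&+\int_0^\epsilon\Re\tau[M_x^{-1}]\,dx
-\int_0^1\Re\tau\big[\epsilon G_{11}(\epsilon s,\epsilon)\big]\,ds.
\end{align*}
As $\epsilon\downarrow0$, the first term tends to $\pi\,\xi(M,M')$ and
the second to zero. It suffices to show that the third also tends to
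zero: the interchange of $(M,K,x)$ with $(N,K^*,y)$ preserves $h$ and
$Q(\epsilon)$, so the limit will equal $\pi\,\xi(N,N')$ as well.

Put $C(\epsilon)=\epsilon G(\epsilon s,\epsilon)$. These operators are
bounded uniformly in $s\in[0,1]$ and $\epsilon\in(0,1]$. This follows
from $\|G_{22}\|\leq1/y$, the boundedness of $M_x^{-1}$, formulas
\eqref{schur}, and $G_{11}=M_x^{-1}(I-K^*G_{21})$. Moreover,
\begin{equation}\label{ceps}
(\bM+\ii\epsilon D)\,C(\epsilon)=\epsilon I,\qquad
D=\begin{pmatrix}sI&0\\0&I\end{pmatrix}.
\end{equation}

Fix $s$, and let $C$ be a cluster point of $C(\epsilon)$ as
$\epsilon\downarrow0$ in the weak operator topology. By \eqref{ceps},
$\bM C=0$. Now $\bM f=0$ implies $\langle(\Im\bM)f,f\rangle=0$, whence
$(\Im\bM)f=0$ by positivity, and so $\bM^*f=0$. Therefore $C^*\bM=0$.
Multiplying \eqref{ceps} on the left by $C^*$ gives
$C^*=\ii\,C^*DC(\epsilon)$, and in the limit
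\[
C^*=\ii\,C^*DC.
\]
Since $C^*DC$ is self-adjoint, $\Re C=0$.

Closed balls are weakly compact, so it follows that
$\Re C(\epsilon)\to0$ weakly. By normality of $\tau$, the integrand of
the third term tends to zero for each $s$, and dominated convergence
finishes the proof.
\end{proof}

\end{document}
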